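\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\diag}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\title[Height Zero for Generalized Knotoids]{A Short Proof of the Height Zero Theorem for Generalized Knotoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2022, Adams et al.\ proved that two poles of a generalized knotoid on the sphere that have height zero in some diagram have height zero in every minimal-crossing diagram. We give a short proof that uses no parity and no colorings. It rests on the observation that a surface slit along an arc covers the same surface punctured at the ends of the arc, by a map that is the identity away from the slit. The proof works on every closed orientable surface, which answers a question of those authors.
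\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A knotoid, in the sense of Turaev \cite{Turaev}, is represented by a knot diagram with two free ends, which no strand may pass over or under. Turaev conjectured that if the ends lie in a common region of some diagram on the sphere, then they do so in every diagram with the fewest crossings. G\"ug\"umc\"u and Kauffman \cite{GK} confirmed this. Adams et al.\ \cite{Adams} extended it to \emph{generalized knotoids}, which may have any number of arcs, circles and poles, and asked whether it remains true on surfaces of positive genus.

We give a short proof of their theorem. Let $\alpha$ be an arc between poles $A$ and $B$ that otherwise misses some diagram. There is a covering map from $S^2\setminus\alpha$ to $S^2\setminus\{A,B\}$ that fixes this diagram. Reidemeister moves lift, so an equivalent diagram is the image of a diagram of the same generalized knotoid that avoids $\alpha$. Lifting creates no crossings, and for a minimal-crossing diagram it cannot remove any. Such a diagram therefore lifts homeomorphically, and so it contains no cycle separating $A$ from $B$. The covering map exists on every closed orientable surface, so we also obtain a positive answer to the question from \cite{Adams}.

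\subsection{Organization}
Section \ref{definitions} recalls the definition of a generalized knotoid. In Section \ref{height}, we review height, discuss the earlier proofs, and prove the theorem of \cite{Adams}. Section \ref{surfaces}, which is not needed for that proof, treats arbitrary genus.

\section{Generalized Knotoids}\label{definitions}

The definitions here are those of \cite{Adams}. Fix a closed, connected, orientable surface $\Sigma$, and let $\Gamma$ be the disjoint union of a finite graph and finitely many circles. The graph may be disconnected and may have loops, multiple edges and isolated vertices.

A \emph{diagram} is a generic immersion $\diag\colon\Gamma\to\Sigma$ with an over-strand chosen at each double point. We write $|\diag|$ for its image. The images of the vertices are the \emph{poles}, which we take to be labeled. Near any of its points, $|\diag|$ is an arc, two arcs crossing transversely, or a pole with finitely many radii, possibly none. Only these local pictures, up to homeomorphism, will matter. We record a \emph{crossing} as a pair of distinct points of $\Gamma$ with the same image. The \emph{regions} of $\diag$ are the components of $\Sigma\setminus|\diag|$.

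A \emph{generalized knotoid} is a class of diagrams under ambient isotopy and the three Reidemeister moves. Each move is made in a closed disk that contains no pole and meets the diagram only in the one, two or three strands taking part. The generalized knotoid is \emph{classical} if $\Sigma=S^2$. A diagram is \emph{minimal-crossing} if no equivalent diagram has fewer crossings.

\section{Height for Classical Generalized Knotoids}\label{height}

A \emph{shortcut} between poles $A$ and $B$ of a diagram $\diag$ is an embedded arc from $A$ to $B$ whose interior is transverse to $\diag$ and avoids the crossings and poles. When $A=B$, it is a simple loop based at $A$. Let $h_\diag(A,B)$ be the least number of points in which the interior of a shortcut meets $|\diag|$. The \emph{height} $h_\kappa(A,B)$ of a generalized knotoid $\kappa$ is the least value of $h_\diag(A,B)$ among its diagrams.

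For a single arc joining $A$ to $B$, Theorem \ref{main} below is Turaev's conjecture. Its proof in \cite{GK} passes to virtual knots and invokes the parity projection theorem of Manturov and Nikonov (see \cite{Manturov}). The general proof in \cite[Section 3]{Adams} follows Boden and Rushworth \cite{BR}. It counts intersections with a shortcut modulo two, uses the count to color a sequence of diagrams, finds an odd crossing by means of an Eulerian subgraph, and colors a branched double cover in order to remove the odd crossings.

From \cite{BR} and \cite{Adams} we keep the plan of lifting Reidemeister moves to a cover and comparing crossing numbers. From \cite{Adams} we also keep the use of region boundaries to separate the poles. We change the cover to one in which a height zero diagram is its own lift, and we use minimality to make the covering map injective on a lifted diagram. The intersection counts, the colorings, the odd crossings and the Eulerian subgraph are then all unnecessary. Our cover is a model of the cover associated to a subsurface, a standard tool for curves on surfaces (see \cite{HS}), and our last step is an elementary case of Eilenberg's separation criterion \cite{Eilenberg}. No result from these papers is assumed.

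\begin{theorem}[\cite{Adams}]\label{main}
Let $A$ and $B$ be poles of a classical generalized knotoid $\kappa$ with $h_\kappa(A,B)=0$. Then $h_\diag(A,B)=0$ for every minimal-crossing diagram $\diag$ of $\kappa$.
\end{theorem}

\begin{proof}
If $A=B$, a small loop at $A$ serves as the shortcut in any diagram, so let $A\ne B$. Choose a diagram $\diag_0$ of $\kappa$ and a shortcut $\alpha$ that meets $|\diag_0|$ only at $A$ and $B$. Thicken $\alpha$, except at its ends, to a closed disk $N$ that also meets $|\diag_0|$ only at $A$ and $B$. Identify $S^2$ with $\mathbb C\cup\{\infty\}$ so that $A=0$, $B=\infty$, $\alpha=[-\infty,0]$, and $N$ is the closure of the left half-plane.

Take an increasing diffeomorphism $\psi\colon(-\pi,\pi)\to\mathbb R$ that is the identity on $[-\pi/2,\pi/2]$, and define
\[
p\colon S^2\setminus\alpha\longrightarrow S^2\setminus\{A,B\},
\qquad p(re^{i\theta})=re^{i\psi(\theta)}\quad(r>0,\ |\theta|<\pi).
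\]
This is a covering map, since in the coordinate $\log r+i\psi(\theta)$ on its domain it is the exponential map. It is the identity outside $N$. We also set $p(A)=A$ and $p(B)=B$. A \emph{lift} of a diagram $\E$ is a diagram $\E'$ that meets $\alpha$ only at $A$ and $B$, satisfies $p\circ\E'=\E$, and takes its over-strands from $\E$.

\begin{claim}\label{lift}
Every diagram obtained from $\diag_0$ by Reidemeister moves has a lift that represents $\kappa$.
\end{claim}

\begin{proof}
The diagram $\diag_0$ is a lift of itself. Suppose $\E'$ is a lift of $\E$, and a move in a disk $\Delta$ turns $\E$ into $\F$. As $\Delta$ contains no pole, $p^{-1}(\Delta)$ is a disjoint union of copies of $\Delta$, none containing a pole of $\E'$. Each strand of $\E$ in $\Delta$ is lifted by $\E'$ to one of these copies. Replace it, in that copy, by the corresponding strand of $\F$. This gives a lift $\F'$ of $\F$.

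In each of the at most three copies involved, we see either the whole move or the move with some strands erased. In the second case, what remains is one simple arc or two simple arcs crossing once, and the change is an isotopy. So $\F'$ is equivalent to $\E'$, and the claim follows by induction.
\end{proof}

Now let $\diag$ be a minimal-crossing diagram of $\kappa$. Ambient isotopies carry Reidemeister moves to Reidemeister moves, so they can be postponed to the end of a sequence leading from $\diag_0$ to $\diag$. They change neither height nor crossing number, so we may omit them. Claim \ref{lift} then gives a lift $\diag'$ of $\diag$ representing $\kappa$.

Since $p\circ\diag'=\diag$, every crossing of $\diag'$ is a crossing of $\diag$. By minimality, the two sets of crossings are equal. Thus $\diag'$ and $\diag$ identify the same pairs of points of the compact space $\Gamma$, and
\begin{equation}\label{homeo}
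p\colon|\diag'|\longrightarrow|\diag|\quad\text{is a homeomorphism.}
\end{equation}
Every $1$-cycle in $|\diag|\setminus\{A,B\}$ is therefore the image of a $1$-cycle in the open disk $S^2\setminus\alpha$, and so is null-homologous in $S^2\setminus\{A,B\}$.

Let $W$ be the union of all the closures of regions of $\diag$ that contain $A$. This is a neighborhood of $A$. Viewed as an oriented $2$-chain, it has boundary $\partial W$ lying in $|\diag|$. If $B\notin W$, then $\partial W$ is a $1$-cycle in $|\diag|\setminus\{A,B\}$. Deleting a small disk about $A$ from $W$ shows that this cycle is homologous in $S^2\setminus\{A,B\}$ to a small circle around $A$, which is not null-homologous. Hence $B\in W$. So some region has both $A$ and $B$ in its closure, and an arc through that region shows that $h_\diag(A,B)=0$.
\end{proof}

\begin{example}
Let $A$ and $B$ be isolated poles, and let $\diag_0$ consist of these poles and a small circle. Stretch the circle into the outline of a thin band running once around $A$, and push one end of the band over the other by a Type II move. The new diagram has two crossings and height two. Its lift unrolls the band, so that the two ends lie in different sheets and both crossings disappear.
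\end{example}

\section{Height for Surfaces of Arbitrary Genus}\label{surfaces}

The proof in \cite{Adams} is tied to the sphere, because it needs the branched double cover of the surface to be a copy of that surface. Our covering map has no such restriction.

\begin{lemma}\label{cover}
Let $N\subset\Sigma$ be a closed disk, and let $\alpha$ be a properly embedded arc in $N$ with endpoints $A$ and $B$. There is a covering map $p\colon\Sigma\setminus\alpha\to\Sigma\setminus\{A,B\}$ that is the identity outside the interior of $N$.
\end{lemma}

\begin{proof}
Put $X=\Sigma\setminus\{A,B\}$. As $X$ is a noncompact connected surface, it has a universal covering $u\colon\mathbb R^2\to X$. The two components $H_1,H_2$ of $N\setminus\alpha$ are homeomorphic to closed half-planes, and their boundary lines $\beta_1,\beta_2$ are the components of $\partial N\setminus\{A,B\}$.

For $i=1,2$, choose a component $\tilde\beta_i$ of $u^{-1}(\beta_i)$. It is a properly embedded line, so it cuts $\mathbb R^2$ into two closed half-planes. Let $\tilde H_i$ be the one that lies over $N$ near $\tilde\beta_i$. Extend the inverse of $u\colon\tilde\beta_i\to\beta_i$ to a homeomorphism $g_i\colon H_i\to\tilde H_i$. Define $p$ to be $u\circ g_i$ on $H_i$ and the identity on $\Sigma\setminus N$. This map is continuous, because $u\circ g_i$ is the identity on $\beta_i$.

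Each point of $X$ lies in an open disk $V\subset X$ that either misses $\beta_1\cup\beta_2$ or meets it in a single diameter. In the first case, each component of $u^{-1}(V)$ lies in the interior of $\tilde H_i$ or is disjoint from $\tilde H_i$. So $p^{-1}(V)$ consists of whole sheets in $H_1$ and $H_2$, together with $V$ itself if $V$ misses $N$. In the second case, let the diameter lie in $\beta_i$. The only difference is that one component of $u^{-1}(V)$ meets $\tilde\beta_i$, and $\tilde H_i$ contains just the half of it that lies over $V\cap N$. The preimage of this half under $g_i$ joins $V\setminus N$ along the diameter to form one more whole sheet. In both cases $p$ covers $V$ evenly.
\end{proof}

\begin{theorem}\label{anygenus}
Let $\kappa$ be a generalized knotoid on a closed, connected, orientable surface $\Sigma$, and let $A$ and $B$ be poles with $h_\kappa(A,B)=0$. Then $h_\diag(A,B)=0$ for every minimal-crossing diagram $\diag$ of $\kappa$.
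\end{theorem}

\begin{proof}
We may assume $A\neq B$. Choose $\diag_0$, $\alpha$ and $N$ as in the proof of Theorem \ref{main}, and take $p$ from Lemma \ref{cover}, with $p(A)=A$ and $p(B)=B$. The proofs of Claim \ref{lift} and of \eqref{homeo} use only that $p$ is a covering map fixing $\diag_0$, so they apply here. Hence every $1$-cycle $z$ in $|\diag|\setminus\{A,B\}$ has the form $p(z')$ for a $1$-cycle $z'$ in $\Sigma\setminus\alpha$.

Retracting each $H_i$ onto $\beta_i$ homotopes $z'$, within $\Sigma\setminus\alpha$, into the set where $p$ is the identity. Applying $p$ to this homotopy, we see that $z$ is homologous in $\Sigma\setminus\{A,B\}$ to a cycle disjoint from $\alpha$. So $z$ has algebraic intersection number zero with $\alpha$.

Define $W$ as before. If $B\notin W$, then $\partial W$ is a $1$-cycle in $|\diag|\setminus\{A,B\}$ homologous in $\Sigma\setminus\{A,B\}$ to a small circle around $A$, which crosses $\alpha$ once. This is impossible. So $B\in W$, and $h_\diag(A,B)=0$.
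\end{proof}

Our argument starts from a shortcut whose interior misses a diagram, so it does not address the following question from \cite{Adams}.

\begin{question}
If $h_\kappa(A,B)>0$, must $h_\diag(A,B)=h_\kappa(A,B)$ hold for all minimal-crossing diagrams $\diag$ of $\kappa$?
\end{question}

\begin{thebibliography}{9}

\bibitem{Adams}
C.~Adams, A.~Bonat, M.~Chande, J.~Chen, M.~Jiang, Z.~Romrell, D.~Santiago, B.~Shapiro, and D.~Woodruff.
\newblock Generalizations of knotoids and spatial graphs.
\newblock arXiv:2209.01922, 2022.

\bibitem{BR}
H.~U. Boden and W.~Rushworth.
\newblock Minimal crossing number implies minimal supporting genus.
\newblock {\em Bulletin of the London Mathematical Society}, 53:1174--1184, 2021.

\bibitem{Eilenberg}
S.~Eilenberg.
\newblock Transformations continues en circonf\'erence et la topologie du plan.
\newblock {\em Fundamenta Mathematicae}, 26:61--112, 1936.

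\bibitem{GK}
N.~G\"ug\"umc\"u and L.~H. Kauffman.
\newblock Parity, virtual closure and minimality of knotoids.
\newblock {\em Journal of Knot Theory and its Ramifications}, 30:2150076, 2021.

\bibitem{HS}
J.~Hass and P.~Scott.
\newblock Intersections of curves on surfaces.
\newblock {\em Israel Journal of Mathematics}, 51:90--120, 1985.

\bibitem{Manturov}
V.~O. Manturov.
\newblock Parity and projection from virtual knots to classical knots.
\newblock {\em Journal of Knot Theory and its Ramifications}, 22:1350044, 2013.

\bibitem{Turaev}
V.~Turaev.
\newblock Knotoids.
\newblock {\em Osaka Journal of Mathematics}, 49:195--223, 2012.

\end{thebibliography}

\end{document}
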